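# Efficient Estimation of Staleness Probabilities in High-Frequency Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the staleness factor model of Kong, Wu and Ye (2024), in which $d$ assets are sampled $n$ times and the probability of a zero return depends on covariates and latent semimartingale factors. Their main theorem estimates this probability with error $n^{-1/2}+d^{-1/2}$. We reduce the error to $n^{-1/2}+(nd)^{-1/4}$, for fixed or polynomially growing $d$, and prove a feasible central limit theorem. A local minimax bound, for conditionally Gaussian factors, shows that neither the rate nor the asymptotic variance can be improved. For integrated functionals we obtain the $\sqrt n$ rate for every $d$, and a central limit theorem as soon as $d\to\infty$, where $d/n\to\infty$ was required before. When covariates are present, these results use one additional identification condition, and we show that it cannot simply be dropped. In root mean square, the new rate holds without it.

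## 1 Introduction

A price is stale when a new sampling time arrives and the recorded price does not move. Such zero returns are far more common than semimartingale models predict, and their frequency carries information about liquidity (Bandi et al., 2017, 2024). The usual model for the observed log price of asset $i$ is

$$\widetilde Y_{it_j}=Y_{it_j}(1-B_{ij})+\widetilde Y_{it_{j-1}}B_{ij},$$

where $Y_i$ is the efficient log price and $B_{ij}$ is a Bernoulli variable with mean $p_{it_j}$.

There are two established ways to estimate $p_{it}$. Averaging one asset's zeros over a local window, as in Kolokolov et al. (2020), gives an error of order $n^{-1/4}$. Kong, Wu and Ye (2024), hereafter KWY, pool $d$ assets through a nonlinear factor model. Their Theorem 1 gives the maximum likelihood estimator (MLE) an error of order $n^{-1/2}+d^{-1/2}$ and a central limit theorem (CLT). This is the familiar rate of large factor models (Bai, 2003; Chen et al., 2021). Kong, Wu and Ye (2025) treat the related long-span problem. To our knowledge, the smaller of these two orders is the best pointwise bound available for $p_{it}$.

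Two questions follow. How much is gained by pooling over assets and over time together? And what is the smallest asymptotic variance that any estimator can have?

The closest work on the first question is Alquier and Marie (2019). For a linear low-rank model with $\beta$-smooth factors, they bound the average squared error by $n^{-1}+(nd)^{-2\beta/(2\beta+1)}$. Our rate corresponds formally to $\beta=1/2$. Their results do not cover a link function, covariates, individual entries or limit laws. In long-span factor models, smoothing over time brings no first-order gain (see Barigozzi, 2023). Infill sampling is different because neighboring factor values are only $n^{-1/2}$ apart.

This paper answers both questions. Theorem 1 gives the pointwise rate

$$\rho=n^{-1/2}+(nd)^{-1/4}$$

and a feasible CLT. This rate beats both earlier ones whenever $1\ll d\ll n$. At $d=\sqrt n$, for example, it is $n^{-3/8}$ instead of $n^{-1/4}$. When $d\asymp n$, the rate is that of the MLE and the variance is strictly smaller. When $d\gg n$, the variances agree. Theorem 2 shows that the new variance is optimal in all three regimes. Theorem 3 removes the condition $n/d\to0$ from the CLT for integrated functionals.

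Several tools are borrowed. One-step estimation from a small pilot sample goes back to Le Cam and to Bickel (1982), and Chernozhukov et al. (2023) use sample splitting for low-rank inference. Our weights are those of the classical smoother for a random walk in noise (Whittle, 1963). Their counterpart for spot volatility appears in Foster and Nelson (1996). The lower bound uses a shift argument in the spirit of Ziv and Zakai (1969). The main work is to show that unknown loadings and the nonlinear link leave only a second-order remainder, uniformly over assets and times.

Section 2 presents the model, the estimator and the results. Section 3 applies them to co-volatilities, and Section 4 concludes. The proofs are in the Supplementary Material at the end.

NOTATION. $\|\cdot\|$ is the Euclidean or spectral norm, and $P_A$ is the projection onto the columns of $A$. For an array indexed by assets, times or both, $\|\cdot\|_{\rm av}$ is the root mean square of the norms of its entries. Scalar functions act on symmetric matrices through their eigenvalues. For a family $X_\nu$, we write $X_\nu=O_u(b_n)$ if $\|X_\nu\|\le b_n\Xi\,\zeta_\nu$, where $\Xi=O_P(1)$ does not depend on $\nu$ and $\sup_{n,\nu}E\zeta_\nu^q<\infty$ for every $q>0$. Each $X_\nu$ is then $O_P(b_n)$, and so is their root mean square. Stable convergence in law with respect to $\mathcal F^{(p)}$ is denoted by $\xrightarrow{\mathcal L_s}$.

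## 2 Efficient Staleness Factor Analysis

### 2.1 The Staleness Factor Model

Take the horizon to be $[0,1]$ and $t_j=j/n$ for $j=1,\dots,n$. A subscript $j$ stands for $t_j$. The model of KWY is

$$p_{it}=\Psi(z_{it}),\qquad z_{it}=a_i'x_{it}+\gamma_i'g_t=\theta_i'u_{it},$$

with $\theta_i=(a_i',\gamma_i')'$ and $u_{it}=(x_{it}',g_t')'$. The observed covariates $x_{it}\in\mathbb R^{r_x}$ and the latent factors $g_t\in\mathbb R^r$ satisfy

$$dx_{it}=\mu^x_{it}dt+\sigma^x_{it}dW^x_{it},\qquad dg_t=\mu_t^gdt+\sigma_t^gdW_t^g$$

on a filtration $(\mathcal F_t^{(p)})$. Given $\mathcal F^{(p)}=\mathcal F_1^{(p)}$, the observed $B_{ij}$ are independent Bernoulli$(p_{ij})$ variables. The number $r$ is known.

Put $\Gamma=(\gamma_1,\dots,\gamma_d)'$, $c_t=\sigma_t^g\sigma_t^{g\prime}$, $\psi=\Psi'$, $w=\psi^2/\{\Psi(1-\Psi)\}$, and

$$\Omega_{u,i}=\int_0^1w(z_{it})u_{it}u_{it}'dt,\qquad \Omega_{\gamma,t}=\frac1d\sum_{m=1}^dw(z_{mt})\gamma_m\gamma_m'.$$

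**Assumption 1.**

1. $\Psi:\mathbb R\to(0,1)$ is $\mathcal C^3$, and $\psi>0$.
2. The drifts and volatilities are bounded uniformly in $i$, $\sigma^g$ is càdlàg, and $r\le d\le n^C$ for some $C$.
3. $\Gamma'\Gamma/d=I_r$. For known $M,M'$ and all $i,t$, we have $\|\theta_i\|\le M$, $\|x_{it}\|\le M'$ and $\|g_t\|\le M'$.

These conditions correspond to the link, boundedness, strong-factor and growth conditions of KWY. We require neither $d\to\infty$ nor independence of $g$ and $x$. The assets are the first $d$ terms of a fixed sequence. The equality $\Gamma'\Gamma/d=I_r$ is obtained by a deterministic rescaling of $(\gamma_i,g)$, whenever the eigenvalues of $\Gamma'\Gamma/d$ stay in a compact subset of $(0,\infty)$. The rescaling changes neither $p$ nor the variances in our theorems.

Let $\mathscr G$ be the set of $d\times r$ matrices $\Gamma^*$ with $\Gamma^{*\prime}\Gamma^*/d=I_r$ and rows of norm at most $M$. Let $x_i^\perp$ be the residual from the $L^2[0,1]$ regression of the path $x_i$ on the path $g$.

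**Assumption 2.** For some $\kappa>0$, possibly random, with $1/\kappa=O_P(1)$:

1. $\lambda_{\min}(\int_0^1u_{it}u_{it}'dt)\ge\kappa$ for all $i$.
2. For all $\Gamma^*\in\mathscr G$ and $\alpha_1,\dots,\alpha_d\in\mathbb R^{r_x}$,
$$\int_0^1\big\|(I-P_{\Gamma^*})(\alpha_1'x^\perp_{1t},\dots,\alpha_d'x^\perp_{dt})'\big\|^2dt\ge\kappa\sum_i\|\alpha_i\|^2.$$

Part 1 is KWY's condition on $\Omega_{u,i}$. Part 2 is not in KWY. It adapts Assumption A of Bai (2009) to asset-specific coefficients, and it is void when there are no covariates. Lemma S1 shows that it follows from the analogue of Part 1 for groups of assets of a fixed size.

**Remark 1.** Part 2 cannot simply be dropped. Let $r=r_x=1$, $\gamma_m=1$ for all $m$, $x_m\equiv1$ for $m\ge2$, and $x_{1s}=1+(n^{-1/3}-|s-t|)_+$. The specifications $(a_m,g_s)=(0,s)$ and $(a_m,g_s)=(1,s-1)$ both satisfy Assumptions 1 and 2.1. Their probabilities differ only for asset 1, and their Kullback–Leibler divergence is $O(1)$. Yet $p_{1t}$ differs by order $n^{-1/3}$. So at $d=n$, no estimator attains either our rate or that of KWY uniformly under those assumptions alone.

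The distributional results concern one asset and one time.

**Assumption 3.** The asset $i$ is fixed, $\gamma_i\ne0$, and $t_{j_0}\to t\in(0,1)$. Almost surely, $u_{it}\ne0$, $c_t$ is positive definite, and $\sigma^g$ is continuous at $t$. Up to null sets, $\mathcal F^{(p)}_{t-}=\mathcal F^{(p)}_{t+}$.

The two continuity requirements exclude only countably many $t$ when $\mathcal F^{(p)}$ is countably generated. If the bound on $g$ holds only on an event in $\mathcal F^{(p)}$, the proofs give the same conclusions in restriction to that event. This covers Brownian factors.

### 2.2 Estimation of the Staleness Probabilities

Fix an integer $L$ with $2\le L\le\log n$. Let $J_0$ be one residue class modulo $L$ in $\{1,\dots,n\}$, and let $J$ be its complement. Put $n_0=|J_0|$, $n_1=|J|$ and

$$\varepsilon=n_0^{-1/2}+(n_0d)^{-1/4},\qquad k=1\vee\sqrt{n/d}.$$

Split $J_0$ into $N=\lceil\sqrt{n_0d}\,\rceil\wedge n_0$ consecutive runs whose sizes differ by at most one. Split $[0,1]$ into intervals $I_1,\dots,I_N$, each containing the times of one run.

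The pilot uses the criterion $\ell(B,z)=Bz-\int_0^z\Psi$, which comes from the matching loss of Auer et al. (1996). It is concave in $z$ for every link, and it is the log-likelihood, up to a constant, for the logit.

**Step 1 (pilot).** Maximize $\sum_m\sum_{j\in J_0}\ell(B_{mj},a_m'x_{mj}+\gamma_m'g_j)$ over $\|\theta_m\|\le M$, $\Gamma\in\mathscr G$, and paths $g$ that are constant on each $I_b$ with $\|g_t\|\le M'$. Mark the solution with tildes.

**Step 2 (refit).** Solve the concave problems

$$\check\theta_m=\arg\max_{\|\theta\|\le M}\sum_{j\in J_0}\ell(B_{mj},\theta'\tilde u_{mj}),\qquad \check g|_{I_b}=\arg\max_{\|g\|\le M'}\sum_m\sum_{j\in J_0,\,t_j\in I_b}\ell(B_{mj},\tilde a_m'x_{mj}+\tilde\gamma_m'g).$$

A check on $u,z,p,\psi$ or $w$ means evaluation at $(\check\theta,\check g)$. Set

$$\check\Omega_{u,m}=\frac1{n_1}\sum_{j\in J}\check w_{mj}\check u_{mj}\check u_{mj}',\qquad\check\Omega_{\gamma,j}=\frac1d\sum_m\check w_{mj}\check\gamma_m\check\gamma_m'.$$

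**Step 3 (joint scoring).** Let $y_{mj}=(B_{mj}-\check p_{mj})/\check\psi_{mj}$ and $\mathcal D(\alpha,\beta)_{mj}=\check u_{mj}'\alpha_m+\check\gamma_m'\beta_j$, where $\alpha_m=(\alpha_m^{x\prime},\alpha_m^{\gamma\prime})'$. Let $(\hat\alpha,\hat\beta)$ minimize

$$\sum_m\sum_{j\in J}\check w_{mj}\{y_{mj}-\mathcal D(\alpha,\beta)_{mj}\}^2\quad\text{subject to}\quad\sum_m\check\gamma_m\alpha_m^{\gamma\prime}=0.$$

Set $\hat\theta_m=\check\theta_m+\hat\alpha_m$ and $\hat g_j=\check g_j+\hat\beta_j$.

**Step 4 (smoothing).** For $r\times r$ weights with $\sum_{j\in J}S_j=I_r$, set

$$\hat p_{ij_0}=\Psi\Big(\hat a_i'x_{ij_0}+\hat\gamma_i'\sum_{j\in J}S_j\hat g_j\Big).$$

We use two sets of weights. The *flat weights* average over $\{j\in J:|j-j_0|\le k\}$.

The *efficient weights* depend on the volatility of the factors. With $\delta_n=n^{-1/4}$ and $m_n=\lfloor n^{1/8}\rfloor$, let

$$\check c=\frac1{m_n\delta_n}\sum_{l=1}^{m_n}\big(\check g_{t_{j_0}+l\delta_n}-\check g_{t_{j_0}+(l-1)\delta_n}\big)^{\otimes2},\qquad\check\Lambda=\frac dn\check\Omega_{\gamma,j_0}^{1/2}\,\check c\,\check\Omega_{\gamma,j_0}^{1/2},$$

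where $v^{\otimes2}=vv'$. For $\lambda>0$, let $q\in(0,1)$ solve $(1-q)^2=\lambda q$, and put

$$K_l(\lambda)=\frac{1-q}{1+q}\,q^{|l|},\qquad l\in\mathbb Z.$$

Then $\sum_lK_l=1$ and $K_0(\lambda)=\sqrt{\lambda/(\lambda+4)}$. The efficient weights are

$$S_j=\check\Omega_{\gamma,j_0}^{-1/2}\Big\{\sum_{l\in J}K_{l-j_0}(\check\Lambda)\Big\}^{-1}K_{j-j_0}(\check\Lambda)\,\check\Omega_{\gamma,j_0}^{1/2}.$$

The required inverses exist with probability tending to one. Otherwise the estimator may be defined arbitrarily.

### 2.3 Results for the Staleness Probabilities

The first result needs no identification condition.

**Proposition 1.** Under Assumption 1, $\|\tilde z-z\|_{\rm av}=O_P(\varepsilon)$, where the average is over all assets and $j\in J_0$. This also holds for $L=1$, in which case Step 1 alone gives
$$\frac1{nd}\sum_{m=1}^d\sum_{j=1}^n(\tilde p_{mj}-p_{mj})^2=O_P(\rho^2).$$

The next result describes Steps 2 and 3. With $e_{mj}=B_{mj}-p_{mj}$, define

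$$\xi_m=\check\Omega_{u,m}^{-1}\frac1{n_1}\sum_{j\in J}\frac{\check w_{mj}}{\check\psi_{mj}}\check u_{mj}e_{mj},\qquad\eta_j=\check\Omega_{\gamma,j}^{-1}\frac1d\sum_m\frac{\check w_{mj}}{\check\psi_{mj}}\check\gamma_me_{mj}.$$

**Proposition 2.** Let Assumptions 1 and 2 hold. After a common orthogonal rotation of the estimated loadings and factors:

(i) $\check\theta_m-\theta_m=O_u(\varepsilon)$ and $\check g_s-g_s=O_u(\varepsilon)$, for $m\le d$ and $s\in[0,1]$.

(ii) There is an $r\times r$ matrix $D=O_P(\varepsilon)$ such that, for $m\le d$ and $j\in J$,
$$\hat\theta_m=\theta_m-\binom{0}{D'\gamma_m}+\xi_m+O_u(\varepsilon^2),\qquad\hat g_j=g_j+Dg_j+\eta_j+O_u(\varepsilon^2).$$

The terms in $D$ cancel to first order in $\hat\gamma_i'\hat g_j$. The errors $\eta_j$ are of order $d^{-1/2}$, but they are conditionally independent and exactly centered. There is no bias of order $1/d$, so they can be averaged over time even when $d$ is small.

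Let $\Lambda_t=(d/n)\Omega_{\gamma,t}^{1/2}c_t\Omega_{\gamma,t}^{1/2}$, and define

$$s_n^2=\frac1nu_{it}'\Omega_{u,i}^{-1}u_{it}+\frac1d\gamma_i'\Omega_{\gamma,t}^{-1/2}\big\{\Lambda_t(\Lambda_t+4I)^{-1}\big\}^{1/2}\Omega_{\gamma,t}^{-1/2}\gamma_i.\tag{1}$$

Let $\check s_n^2$ be the same expression with checked quantities at $t_{j_0}$.

**Theorem 1.** Let Assumptions 1 and 2 hold, and let $n\to\infty$.

(i) With flat weights, over all $i\le d$ and $j_0\le n$,
$$\hat p_{ij_0}-p_{ij_0}=O_u\big(n^{-1/2}+(nd)^{-1/4}\big).$$

(ii) Let Assumption 3 also hold, let $L\to\infty$, and choose $J_0$ at distance at least $L/4$ from $j_0$. Then $s_n/\rho$ and $\rho/s_n$ are $O_P(1)$. With efficient weights,
$$\frac{\hat p_{ij_0}-p_{ij_0}}{\psi(z_{it})s_n}\xrightarrow{\mathcal L_s}\mathcal N(0,1),$$
and the limit is independent of $\mathcal F^{(p)}$. The same holds with the feasible denominator $\check\psi_{ij_0}\check s_n$.

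The variance in Theorem 1 of KWY is $\psi^2(z_{it})$ times (1), with the matrix in braces replaced by $I_r$. That matrix is strictly smaller than $I_r$, and it approaches $I_r$ only when $d/n\to\infty$. With one factor and $d/n\to0$,

$$s_n^2\sim\frac{\gamma_i^2}{2}\sqrt{\frac{c_t}{nd\,\Omega_{\gamma,t}}},\qquad\text{compared with}\qquad\frac{\gamma_i^2}{d\,\Omega_{\gamma,t}}\quad\text{for the MLE}.$$

The next theorem shows that (1) cannot be reduced. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** Suppose that $(x,g_0,\mu^g,\sigma^g)$ is independent of $W^g$. At $\theta_i=\theta_i^0$, let Assumption 1 hold without the bound on $g$, let Assumption 3 hold, and let $\Omega_{u,i}$ be positive definite almost surely. Let $b_n\to0$ and $\sqrt n\,b_n\to\infty$. Then, for any estimators $T_n=T_n(B,x)$ and any $y>0$,

$$\limsup_{n\to\infty}\ \inf_{\|\theta_i-\theta_i^0\|\le b_n}P_{\theta_i}\big(|T_n-p_{ij_0}|\le y\,\psi(z_{it})s_n\big)\le2\Phi(y)-1.$$

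This holds even if $\theta_m$ is known for every $m\ne i$.

The proof of Theorem 1 applies unchanged along sequences $\theta_i\to\theta_i^0$. Under Assumption 2, our estimator therefore attains this bound on the event $\{\sup_t\|g_t\|\le M'\}$, whose probability tends to one as $M'$ grows. Stopping $g$ when it leaves a large ball alters the data only with small probability. Hence a locally uniform error $o_P(\rho)$ is also impossible for bounded factors.

We turn to $U=\int_0^1\phi(p_{it},p_{mt})dt$, where $i\ne m$ are fixed and $\phi$ is $\mathcal C^2$ on $(0,1)^2$. Put $\varphi(z_1,z_2)=\phi(\Psi(z_1),\Psi(z_2))$ and $\hat{\mathcal D}=\mathcal D(\hat\alpha,\hat\beta)$. Let $\varpi_j$ be the length of the part of $[0,1]$ whose nearest point in $\{t_l:l\in J\}$ is $t_j$. Define

$$\hat U=\sum_{j\in J}\varpi_j\big\{\varphi+\hat{\mathcal D}_{ij}\,\partial_1\varphi+\hat{\mathcal D}_{mj}\,\partial_2\varphi\big\}(\check z_{ij},\check z_{mj}).$$

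**Theorem 3.** Let Assumptions 1 and 2 hold.

(i) If $L$ is fixed, then $\hat U-U=O_P(n^{-1/2})$, whether or not $d$ grows.

(ii) If $d\to\infty$, $L\to\infty$ and $L=o(d)$, then
$$\sqrt n(\hat U-U)\xrightarrow{\mathcal L_s}\mathcal N\big(0,\ A_i'\Omega_{u,i}^{-1}A_i+A_m'\Omega_{u,m}^{-1}A_m\big),$$
where $A_i=\int_0^1\partial_1\varphi(z_{it},z_{mt})u_{it}dt$ and $A_m=\int_0^1\partial_2\varphi(z_{it},z_{mt})u_{mt}dt$.

Theorem 2(ii) of KWY requires $n/d\to0$. The variance above agrees with theirs once the chain-rule factor $\psi$, which is absent from their display, is included.

## 3 Staleness Correction of Co-Volatilities

KWY show that staleness multiplies the spot co-volatility $V_{im}(t)$ of two efficient prices by $\phi_0(p_{it},p_{mt})$, where $\phi_0(x,y)=(1-x)(1-y)/(1-xy)$. They divide by an estimate of this factor, which adds an error of order $d^{-1/2}$. Theorem 1 lowers that cost.

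**Corollary 1.** Let Assumptions 1 and 2 hold, and use flat weights. Suppose that $\hat V_{im}(t_j)=\phi_0(p_{ij},p_{mj})V_{im}(t_j)+O_P(v_n)$, with $v_n\to0$ and $V_{im}(t_j)=O_P(1)$. Then

$$\hat V_{im}(t_j)/\phi_0(\hat p_{ij},\hat p_{mj})-V_{im}(t_j)=O_P(v_n+\rho).$$

This follows from Theorem 1(i), since $1/\phi_0$ is Lipschitz on compact subsets of $(0,1)^2$. Theorem 3(i) of KWY supplies $v_n=d^{-1}+n^{-1/4}$ for systematic co-volatilities. Because $\rho\le2n^{-1/4}$, our correction preserves that order, whereas their Theorem 5(i) gives $d^{-1/2}+n^{-1/4}$.

## 4 Conclusion and Discussion

The term $d^{-1/2}$ in the error of the MLE comes from treating adjacent factor values as unrelated parameters. Using their semimartingale structure replaces it by $(nd)^{-1/4}$ and leads to the optimal variance (1).

Some limitations remain. The number of factors and the bounds $M,M'$ are taken as known. Like the MLE, Step 1 is the global maximizer of a non-concave criterion, and we give no algorithmic guarantee for it. Any point satisfying its constraints and the conclusion of Proposition 1, computed from $J_0$, would serve equally well. The sharp lower bound is proved only for conditionally Gaussian factors. We have not studied finite-sample performance.

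## Supplementary Material: Proofs

### S.1 Preliminaries

Let $\mathcal H$ be generated by $\mathcal F^{(p)}$ and $\{B_{mj}:j\in J_0\}$. All checked quantities and the weights $S_j$ are $\mathcal H$-measurable. Given $\mathcal H$, the $e_{mj}$ with $j\in J$ are independent, centered and bounded by one.

Inequalities are understood to hold with probability tending to one. Constants $C$ and $1/c$ may be $\mathcal H$-measurable and $O_P(1)$. They become deterministic on restricting to an event in $\mathcal H$ of probability arbitrarily close to one. We use three facts repeatedly.

**(F1)** By the inequalities of Hölder and Minkowski, $O_u$ bounds multiply, and they survive summation against deterministic weights of bounded total mass. A maximum of polynomially many $O_u(b_n)$ terms is $O_P(b_nn^a)$ for every $a>0$.

**(F2)** By Hoeffding's inequality, linear forms in $\{e_{mj}:j\in J\}$ are $O_u(b_n)$ if their coefficients are $\mathcal H$-measurable with Euclidean norm at most $Cb_n$. The same holds on $J_0$ for $\mathcal F^{(p)}$-measurable coefficients.

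**(F3)** By the Burkholder–Davis–Gundy inequality, the oscillation of $u_m$ over deterministic intervals of length $\delta$ is $O_u(\sqrt\delta)$. With (F1), this gives
$$\max_m\sup_{|s-s'|\le n^{-1/4}}\|u_{ms}-u_{ms'}\|=o_P(1).$$

The definitions also give

$$\rho^2\asymp\frac1n+\frac1{kd},\qquad\frac kn\le\rho^2,\qquad(nd)^{-1/2}\le\rho^2\le\varepsilon^2\le CL\rho^2=o(\rho).\tag{S1}$$

Assumption 2 transfers to each of the grids $J_0$ and $J$. If the grid has $n'$ points, map $((l-1)/n',l/n']$ to its $l$th time. This map moves points by at most $CL/n$ and turns integrals into grid averages. By (F3), it changes the Gram matrices and the residuals $x_m^\perp$ by $o_P(1)$, uniformly in $m$. Write $X[\alpha]=(\alpha_m'x_{mj})_{m,j}$, and let $G$ have rows $g_j'$. On either grid, for all $m$, $\alpha$ and $\Gamma^*\in\mathscr G$,

$$\frac1{n'}\sum_ju_{mj}u_{mj}'\succeq cI,\qquad\|(I-P_{\Gamma^*})X[\alpha](I-P_G)\|_{\rm av}\ge c\|\alpha\|_{\rm av}.\tag{S2}$$

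**Lemma S1.** Let Assumption 1 hold. Suppose that the assets can be split into groups of size at least $8rM^2$ with the following property: in each group, the $L^2[0,1]$ Gram matrix of the members' covariates together with $g$ is at least $\kappa_0I$, where $1/\kappa_0=O_P(1)$. Then Assumption 2 holds.

*Proof.* Part 1 is immediate. In this proof, norms of paths are $L^2[0,1]$ norms. Put

$$f_m=\alpha_m'x_m^\perp,\quad\bar f=\frac1d\sum_m\gamma_m^*f_m,\quad Y=\sum_m\|f_m\|^2,\quad R=\sum_m\|f_m-\gamma_m^{*\prime}\bar f\|^2.$$

Then $R$ is the left side of Part 2, and $d\|\bar f\|^2\le Y$. By a Schur complement, the Gram matrix of the $f_m$ in one group is at least $\kappa_0\,{\rm diag}(\|\alpha_m\|^2)$.

Let $P$ project onto the columns of that group's submatrix of $\Gamma^*$. The group contributes at least $\kappa_0\sum(1-P_{mm})\|\alpha_m\|^2$ to $R$. Since $\|f_m\|\le M'\|\alpha_m\|$, the assets with $P_{mm}\le1/2$ contribute at most $2M'^2R/\kappa_0$ to $Y$ in total.

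The other assets number at most $2r$ per group, and so at most $d/(4M^2)$ overall. For each of them, $\|f_m\|^2\le2\|f_m-\gamma_m^{*\prime}\bar f\|^2+2M^2\|\bar f\|^2$. They therefore contribute at most $2R+Y/2$ to $Y$. Hence $\kappa_0\sum\|\alpha_m\|^2\le Y\le4(1+M'^2/\kappa_0)R$. ∎

**Lemma S2.** Let $F$ be a polynomial map of degree at most two from $\mathbb R^\nu$ to a Euclidean space. Let $e$ have independent centered entries bounded by one. Then, for a universal constant $C$,
$$E\sup_{\vartheta:F(\vartheta)\ne0}\frac{|e'F(\vartheta)|}{\|F(\vartheta)\|}\le C\sqrt\nu.$$

*Proof.* We use Warren's bound in the form given by Goldberg and Jerrum (1995): $l\ge\nu$ polynomials of degree at most two in $\nu$ variables have at most $(16\mathrm el/\nu)^\nu$ sign patterns. At $l=9\nu$ this is less than $2^l$. So the half-spaces $\{x:x'F(\vartheta)>0\}$ have VC dimension $V<9\nu$.

By Haussler (1995), a subfamily that is $\delta$-separated in the measure of symmetric differences, under any probability law, has at most $\mathrm e(V+1)(2\mathrm e/\delta)^V$ members. Under the standard Gaussian law, half-spaces with unit normals $v_1,v_2$ differ on a set of measure $\angle(v_1,v_2)/\pi\ge\|v_1-v_2\|/\pi$. The unit vectors $F/\|F\|$ therefore have packing numbers at most $(C/\delta)^{9\nu}$. Dudley's entropy bound for the sub-Gaussian process $v\mapsto e'v$ completes the proof. ∎

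### S.2 Proof of Proposition 1

Let $\bar g$ equal, on each $I_b$, the value of $g$ at the left endpoint. Let $\bar z$ be the index built from $(\theta,\bar g)$. This point is feasible in Step 1. The intervals have length at most $C/N\le C\varepsilon^2$, so $\|\bar z-z\|_{\rm av}=O_P(\varepsilon)$ by (F3).

For any $z^*$,
$$\ell(B_{mj},z^*)-\ell(B_{mj},z_{mj})=e_{mj}(z^*-z_{mj})-\int_{z_{mj}}^{z^*}\{\Psi(v)-\Psi(z_{mj})\}dv.$$
On bounded sets, the integral lies between two positive multiples of $(z^*-z_{mj})^2$. Comparing the criterion at $\tilde z$ and $\bar z$ gives

$$c\|\tilde z-z\|_{\rm av}^2\le\frac1{dn_0}\sum_m\sum_{j\in J_0}e_{mj}(\tilde z_{mj}-\bar z_{mj})+C\|\bar z-z\|_{\rm av}^2.$$

Given $\mathcal F^{(p)}$, a candidate index minus $\bar z$ is a quadratic function of $\nu=d(r_x+r)+Nr$ parameters. Since $\nu/(dn_0)\le C\varepsilon^2$, Lemma S2 bounds the first term on the right by $O_P(\varepsilon)\|\tilde z-\bar z\|_{\rm av}$. Solving the resulting quadratic inequality gives $\|\tilde z-z\|_{\rm av}=O_P(\varepsilon)$. For $L=1$ we have $\varepsilon=\rho$, and $\Psi$ is Lipschitz on bounded sets. ∎

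### S.3 Proof of Proposition 2

**The pilot parameters.** On $J_0$, write $\tilde z-z=X[\tilde a-a]+E$ with $E=\tilde\Gamma\tilde G'-\Gamma G'$. Multiplying by $I-P_{\tilde\Gamma}$ on the left and $I-P_G$ on the right removes $E$. Thus (S2) and Proposition 1 give $\|\tilde a-a\|_{\rm av}=O_P(\varepsilon)$, and then $\|E\|_{\rm av}=O_P(\varepsilon)$.

With $H=\tilde\Gamma'\Gamma/d$, we have
$$\tilde\Gamma'E/d=\tilde G'-HG',\qquad(I-P_{\tilde\Gamma})E=-(\Gamma-\tilde\Gamma H)G'.$$
Since $G'G/n_0\succeq cI$, both $\|\tilde g-Hg\|_{\rm av}$ and $\|\gamma-H'\tilde\gamma\|_{\rm av}$ are $O_P(\varepsilon)$. Moreover,
$$I-H'H=(\Gamma-\tilde\Gamma H)'(\Gamma-\tilde\Gamma H)/d=O_P(\varepsilon^2),$$
so $H$ is within $O_P(\varepsilon^2)$ of an $\mathcal H$-measurable orthogonal matrix.

Steps 2–4 are equivariant under orthogonal rotations, and $\hat p$, $\check s_n$ and $\hat U$ are invariant. After rotating, we may therefore assume

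$$\|\tilde\theta-\theta\|_{\rm av}+\|\tilde g-g\|_{\rm av}=O_P(\varepsilon).\tag{S3}$$

**Part (i).** If $f$ is $c$-strongly concave on a convex set, its maximizer lies within $\|\nabla f(v)\|/c$ of any feasible point $v$. Divide each criterion in Step 2 by its number of terms. Both are then strongly concave, uniformly in $m$ and $b$, by (S2), (S3) and $\tilde\Gamma'\tilde\Gamma/d=I$.

The gradient of the first criterion at $\theta_m$ is
$$\frac1{n_0}\sum_{j\in J_0}e_{mj}u_{mj}+O(\|\tilde g-g\|_{\rm av})=O_u(\varepsilon).$$
The gradient of the second at $\bar g|_{I_b}$ is the block average of $e_{mj}\gamma_m$, plus a term bounded by $C\|\tilde\theta-\theta\|_{\rm av}+C\,{\rm osc}_{I_b}(g)$. The block has at least $dn_0/(2N)\ge c\varepsilon^{-2}$ observations. By (F2) and (F3), this gradient is $O_u(\varepsilon)$, and so is $\sup_{s\in I_b}\|\check g_s-g_s\|$.

This proves (i). By (F1), it also gives

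$$\max_m\|\check\theta_m-\theta_m\|+\sup_s\|\check g_s-g_s\|=o_P(1).\tag{S4}$$

In particular, the matrices $\check\Omega_{u,m}$, $\check\Omega_{\gamma,j}$ and their inverses are uniformly bounded.

**A coercivity bound.** From now on, times range over $J$. Let $\alpha^\gamma$ and $\beta$ also denote the matrices with rows $\alpha_m^{\gamma\prime}$ and $\beta_j'$. We claim that, for all $(\alpha,\beta)$,

$$\|\alpha\|_{\rm av}+\|\beta\|_{\rm av}\le C\big(\|\mathcal D(\alpha,\beta)\|_{\rm av}+\|\check\Gamma'\alpha^\gamma/d\|\big).\tag{S5}$$

Write $\mathcal D=X[\alpha^x]+\alpha^\gamma\check G'+\check\Gamma\beta'$. Multiplying by $I-P_{\check\Gamma}$ and $I-P_{\check G}$ removes the last two terms. By (S4), $\|P_{\check\Gamma}-P_\Gamma\|+\|P_{\check G}-P_G\|=o_P(1)$. So (S2) gives $\|\alpha^x\|_{\rm av}\le C\|\mathcal D\|_{\rm av}$.

It follows that $\|\alpha^\gamma\check G'+\check\Gamma\beta'\|_{\rm av}\le C\|\mathcal D\|_{\rm av}$. Multiplying this matrix by $I-P_{\check\Gamma}$ bounds $(I-P_{\check\Gamma})\alpha^\gamma$. The last term of (S5) bounds $P_{\check\Gamma}\alpha^\gamma$. The bound on $\beta$ follows by subtraction, and (S5) is proved.

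**Part (ii).** For any matrix $D$, the change
$$(\alpha_m^\gamma,\beta_j)\mapsto(\alpha_m^\gamma-D'\check\gamma_m,\ \beta_j+D\check g_j)$$
leaves $\mathcal D(\alpha,\beta)$ unchanged. Such a change moves any $(\alpha,\beta)$ into the constraint set of Step 3. Hence $(\hat\alpha,\hat\beta)$ solves the unconstrained normal equations.

Apply this change to $(\theta-\check\theta,g-\check g)$ with $D=(\check\Gamma'\check\Gamma)^{-1}\check\Gamma'(\Gamma-\check\Gamma)=O_P(\varepsilon)$. The result $(\alpha^*,\beta^*)$ satisfies the constraint. By part (i), bilinearity and Taylor's formula,

$$\mathcal D(\alpha^*,\beta^*)_{mj}=z_{mj}-\check z_{mj}+O_u(\varepsilon^2),\qquad y_{mj}=\mathcal D(\alpha^*,\beta^*)_{mj}+\frac{e_{mj}}{\check\psi_{mj}}+R_{mj},\tag{S6}$$

with $R_{mj}=O_u(\varepsilon^2)$. Put $\alpha^\dagger=\hat\alpha-\alpha^*-\xi$ and $\beta^\dagger=\hat\beta-\beta^*-\eta$. The normal equations become

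$$\begin{aligned}
\check\Omega_{u,m}\alpha_m^\dagger+\frac1{n_1}\sum_j\check w_{mj}\check u_{mj}\check\gamma_m'\beta_j^\dagger&=F_m^{(1)}:=\frac1{n_1}\sum_j\check w_{mj}\check u_{mj}(R_{mj}-\check\gamma_m'\eta_j),\\
\check\Omega_{\gamma,j}\beta_j^\dagger+\frac1d\sum_m\check w_{mj}\check\gamma_m\check u_{mj}'\alpha_m^\dagger&=F_j^{(2)}:=\frac1d\sum_m\check w_{mj}\check\gamma_m(R_{mj}-\check u_{mj}'\xi_m).
\end{aligned}\tag{S7}$$

The terms containing $\eta$ and $\xi$ are linear forms in $e$ with $\mathcal H$-measurable coefficients bounded by $C/(nd)$. So is $\check\Gamma'\alpha^{\dagger\gamma}/d=-\check\Gamma'\xi^\gamma/d$. By (F2), all three are $O_u((nd)^{-1/2})$. By (S1), $F_m^{(1)}$ and $F_j^{(2)}$ are then $O_u(\varepsilon^2)$.

Multiply the two equations by $\alpha_m^{\dagger\prime}$ and $\beta_j^{\dagger\prime}$, average, and add. With $a^\dagger=\|\alpha^\dagger\|_{\rm av}+\|\beta^\dagger\|_{\rm av}$, this gives
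$$c\|\mathcal D(\alpha^\dagger,\beta^\dagger)\|_{\rm av}^2\le O_P(\varepsilon^2)\,a^\dagger.$$
Together with (S5), it yields $a^\dagger=O_P(\varepsilon^2)$. Returning to (S7),

$$\|\alpha_m^\dagger\|\le C(\|F_m^{(1)}\|+a^\dagger)=O_u(\varepsilon^2),\qquad\|\beta_j^\dagger\|\le C(\|F_j^{(2)}\|+a^\dagger)=O_u(\varepsilon^2).\tag{S8}$$

Finally, replacing $D'\check\gamma_m$ by $D'\gamma_m$ and $D\check g_j$ by $Dg_j$ costs $O_u(\varepsilon^2)$. ∎

### S.4 Proof of Theorem 1

**Expansion and part (i).** Write $\pi_l=k^{-1}\exp\{-|l|/(Ck)\}$, and suppose that $\|S_j\|\le C\pi_{j-j_0}$. The flat weights satisfy this bound, because their window contains at least $ck$ points of $J$. Put

$$Z_1=u_{ij_0}'\xi_i,\qquad Z_2=\gamma_i'\sum_jS_j\eta_j,\qquad Z_3=\gamma_i'\sum_jS_j(g_j-g_{j_0}).$$

By (F1)–(F3),
$$\xi_i=O_u(n^{-1/2}),\qquad\sum_jS_j\eta_j=O_u((kd)^{-1/2}),\qquad\sum_j\|S_j\|\,\|g_j-g_{j_0}\|=O_u(\sqrt{k/n}).$$
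All three are $O_u(\rho)$ by (S1). Now insert Proposition 2(ii) into Step 4. Since $\sum S_j=I$, the terms $\pm\gamma_i'Dg_{j_0}$ cancel, and

$$\hat a_i'x_{ij_0}+\hat\gamma_i'\sum_jS_j\hat g_j-z_{ij_0}=Z_1+Z_2+Z_3+O_u(\varepsilon^2).\tag{S9}$$

For flat weights, the right side is $O_u(\rho)$ and hence uniformly $o_P(1)$. Applying $\Psi$ proves (i).

**Properties of the kernel.** Write $q=\mathrm e^{-\omega}$. Then $K_0=\tanh(\omega/2)\le\omega/2$, $K_l=K_0\mathrm e^{-\omega|l|}$ and $\lambda\,d\omega/d\lambda=K_0$. Differentiation gives $\lambda|dK_l/d\lambda|\le(1+|l|K_0)K_l$. For $\lambda\asymp d/n$ we have $K_0\asymp1/k$, and so

$$K_l(\lambda)+\lambda|dK_l/d\lambda|\le C\pi_l.\tag{S10}$$

For $l\ge1$, put $\bar K_l=\sum_{l'\ge l}K_{l'}=q^l/(1+q)$. Summing geometric series gives
$$\sum_{l\in\mathbb Z}K_l^2=\frac{(1-q)(1+q^2)}{(1+q)^3},\qquad2\lambda\sum_{l\ge1}\bar K_l^2=\frac{2q(1-q)}{(1+q)^3}.$$
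Adding these, and computing $K_{l-1}-K_l$ directly, we obtain

$$\sum_{l\in\mathbb Z}K_l^2+2\lambda\sum_{l\ge1}\bar K_l^2=K_0,\qquad K_{l-1}-K_l=\lambda\bar K_l.\tag{S11}$$

**Freezing the weights.** Let $h=\lceil k\log^2n\rceil$ and $t_\pm=t_{j_0\pm h}$, so that $t_\pm\to t$. By (S10), the kernel mass at $|l|\ge h-1$ is smaller than any power of $n$. We discard or restore it without comment. Put

$$\Omega=\Omega_{\gamma,t_-},\quad\Lambda=\Lambda_{t_-},\quad\bar\gamma=\Omega^{-1/2}\gamma_i,\quad S_j^\circ=\Omega^{-1/2}K_{j-j_0}(\Lambda)\Omega^{1/2}.$$

These quantities are $\mathcal F_{t_-}^{(p)}$-measurable. We work on the event in $\mathcal F^{(p)}_{t_-}$ that $c_{t_-}$ is invertible, whose probability tends to one.

By Itô's formula, the version of $\check c$ computed from $g$ equals the average of $c_s$ over its window, plus $O_P(m_n^{-1/2}+\delta_n^{1/2})$. Using $\check g$ changes it by $O_P(\varepsilon/\sqrt{\delta_n})=o_P(1)$, by Proposition 2(i). Hence $\check c-c_{t_-}=o_P(1)$. By (S4) and (F3),
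$$\max_{|j-j_0|\le h}\|\check\Omega_{\gamma,j}-\Omega\|+\|\check\Omega_{u,i}-\Omega_{u,i}\|=o_P(1).$$
Thus $\check\Lambda-\Lambda=o_P(d/n)$, and both matrices have eigenvalues of exact order $d/n$. For symmetric matrices, $\|f(A)-f(B)\|_F\le{\rm Lip}(f)\|A-B\|_F$. So (S10) gives $\|K_l(\check\Lambda)-K_l(\Lambda)\|\le o_P(1)\pi_l$, uniformly in $l$.

The kernel mass on $J_0$ is at most $1/\lfloor L/4\rfloor\to0$. To see this, bound its value at each point of $J_0$ by its average over the $\lfloor L/4\rfloor$ neighboring indices on the side facing $j_0$, starting from that point. These sets of indices are disjoint. Setting $S_j=0$ outside $J$, we conclude that

$$\|S_j\|+\|S_j^\circ\|\le C\pi_{j-j_0},\qquad\sum_{j\in\mathbb Z}\|S_j-S_j^\circ\|=o_P(1).\tag{S12}$$

In particular, (S9) holds for the efficient weights, with remainder $o_P(\rho)$.

**The variance.** With $Q=u_{it}'\Omega_{u,i}^{-1}u_{it}$, define

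$$v_1=\frac Qn,\qquad v_2=\frac1d\bar\gamma'\sum_{l\in\mathbb Z}K_l(\Lambda)^2\,\bar\gamma,\qquad v_3=\frac2d\bar\gamma'\Lambda\sum_{l\ge1}\bar K_l(\Lambda)^2\,\bar\gamma.\tag{S13}$$

By (S11), $v_2+v_3=\bar\gamma'K_0(\Lambda)\bar\gamma/d\asymp1/(kd)$. Since $Q>0$, (S1) gives $v_1+v_2+v_3\asymp\rho^2$. The continuity bounds above show that both $s_n^2$ and $\check s_n^2$ equal $(v_1+v_2+v_3)(1+o_P(1))$.

**The Bernoulli terms.** Given $\mathcal H$, the sum $Z_1+Z_2$ consists of independent centered terms, each bounded by $C\{1/n+1/(kd)\}\le C\rho^2$. By (S4), ${\rm Var}(\check w_{mj}e_{mj}/\check\psi_{mj}\mid\mathcal H)=\check w_{mj}(1+o_P(1))$ uniformly.

With (S12), the conditional variances of $Z_1$ and $Z_2$ are therefore $v_1+o_P(\rho^2)$ and $v_2+o_P(\rho^2)$. The two sums share only asset $i$, so their conditional covariance is $O_P(1/(nd))=o_P(\rho^2)$. By Lyapunov's theorem, for every real $\upsilon$,

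$$E\big[\mathrm e^{\mathrm i\upsilon(Z_1+Z_2)/s_n}\mid\mathcal H\big]=\exp\{-\upsilon^2(v_1+v_2)/(2s_n^2)\}+o_P(1).\tag{S14}$$

**The factor increments.** By (S12) and the Cauchy–Schwarz inequality, replacing $S_j$ by $S_j^\circ$ in $Z_3$ costs $o_P(\sqrt{k/n})$. The drift contributes $O_P(k/n)$. Replacing $\sigma_s^g$ by $\sigma_{t_-}^g$ costs $o_P(\sqrt{k/n})$, by the Itô isometry and bounded convergence. Thus $Z_3=Z_3^\circ+o_P(\rho)$, where

$$Z_3^\circ=\gamma_i'\sum_{|j-j_0|\le h}S_j^\circ\sigma_{t_-}^g(W_{t_j}^g-W_{t_{j_0}}^g).$$

Given $\mathcal F_{t_-}^{(p)}$, this variable is centered Gaussian. The $l$th Brownian increment on either side of $t_{j_0}$ has coefficient $\pm\bar\gamma'\bar K_l(\Lambda)\Omega^{1/2}\sigma_{t_-}^g$, up to the discarded tail. Its conditional variance $v_3^\circ$ is therefore $v_3+o_P(\rho^2)$.

**Stable convergence.** For $a>0$, put $\varsigma_a^2=a/n+v_2+v_3^\circ$ and
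$$F_n(a)=\exp\big\{\mathrm i\upsilon Z_3^\circ/\varsigma_a-\upsilon^2(a/n+v_2)/(2\varsigma_a^2)\big\}.$$
By (S14), it suffices to show that $E[YF_n(Q)]\to E[Y]\mathrm e^{-\upsilon^2/2}$ for every bounded $\mathcal F^{(p)}$-measurable $Y$.

The derivative of $F_n$ with respect to $\log a$ is bounded by $\upsilon^2+|\upsilon Z_3^\circ|/\sqrt{v_3^\circ}$, which has bounded expectation. We may therefore approximate $Q$ by a variable with finitely many values. Absorbing the indicators into $Y$ reduces the claim to a constant $Q=a$.

Now $F_n(a)$ is bounded and $\mathcal F_{t_+}^{(p)}$-measurable, and $E[F_n(a)\mid\mathcal F_{t_-}^{(p)}]=\mathrm e^{-\upsilon^2/2}$. By Assumption 3 and martingale convergence, $E[Y\mid\mathcal F_{t_+}^{(p)}]-E[Y\mid\mathcal F_{t_-}^{(p)}]\to0$ in $L^1$. The claim follows. The delta method applied to (S9) proves (ii). ∎

### S.5 Proof of Theorem 2

We construct a shift of the unknowns that moves $p_{ij_0}$ by one standard error and carries one unit of information.

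**The shift.** Give $\theta_i$ the uniform law on the ball in the statement, independently of the paths. It suffices to bound the probability averaged over this law. Let $\mathcal K$ be generated by $(x,g_0,\mu^g,\sigma^g)$ and the values of $g$ outside $(t_-,t_+)$. Let $\vartheta=(\theta_i,(g_j)_{|j-j_0|<h})$.

Compute $\Omega$, $\Lambda$, $\bar\gamma$, $v_2$, $v_3$ and $\psi_\circ=\psi(z_{it_-})$ at $\theta_i^0$. Let $\Omega_u^\circ$ be $\Omega_{u,i}$ at $\theta_i^0$, with $(t_-,t_+)$ removed from the integral. In this proof, put
$$v_1=u_{it_-}'(\Omega_u^\circ)^{-1}u_{it_-}/n,\qquad s_\circ^2=v_1+v_2+v_3.$$
All these quantities are $\mathcal K$-measurable. The path of $g$ is almost surely bounded. As in S.4, $s_\circ\asymp\rho$ and $\psi_\circ s_\circ/\{\psi(z_{it})s_n\}\to1$ in probability.

Define the direction $\Delta=(\alpha,f)$ by

$$\alpha=\frac{(\Omega_u^\circ)^{-1}u_{it_-}}{ns_\circ},\qquad f_j=\frac{\Omega^{-1/2}K_{j-j_0}(\Lambda)\bar\gamma}{ds_\circ}\,1\{|j-j_0|<h\}.$$

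By (S1), (S10) and (S11),

$$\|\alpha\|\le\frac C{\sqrt n},\qquad\|f_j\|\le C\sqrt{k/d}\;\pi_{j-j_0},\qquad u_{it_-}'\alpha+\gamma_i^{0\prime}f_{j_0}=s_\circ.\tag{S15}$$

Fix $\tau>2y$. Let $\mathbb Q_0$ be the joint law of the variables generating $\mathcal K$, of $\vartheta$ and of $B$. Let $\mathbb Q_1$ be the image of $\mathbb Q_0$ under $\vartheta\mapsto\vartheta-\tau\Delta$. Given $\mathcal K$, the density of $\mathbb Q_1$ at $(\vartheta,B)$ is that of $\mathbb Q_0$ at $(\vartheta+\tau\Delta,B)$.

**The likelihood ratio.** Under $\mathbb Q_0$, the log density ratio $\log R_n$ has three parts.

*The uniform density* contributes zero with probability tending to one, because $\|\alpha\|=o_P(b_n)$.

*The factor density* is Gaussian given $\mathcal K$. Its precision form, evaluated at $f$, is $\sum_j(f_j-f_{j-1})'C_j^{-1}(f_j-f_{j-1})$, where $C_j=\int_{t_{j-1}}^{t_j}c_s\,ds$. Its contribution is thus conditionally $\mathcal N(-\nu_1/2,\nu_1)$, with $\nu_1$ equal to $\tau^2$ times this form. Uniformly in the window, $nC_j=c_{t_-}+o_P(1)$. Also, $n\Omega^{-1/2}c_{t_-}^{-1}\Omega^{-1/2}=d\Lambda^{-1}$. The second identity in (S11) then gives
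$$\nu_1=\tau^2v_3/s_\circ^2+o_P(1).$$

*The Bernoulli likelihood* changes through the index shifts
$$\delta_{mj}=\tau\gamma_m'f_j+1\{m=i\}\big(\tau u_{ij}'\alpha+\tau^2\alpha^{\gamma\prime}f_j\big),$$
whose maximum is $O_P(\rho)$. Given $(\mathcal K,\vartheta)$, its summands are independent and of size $O(|\delta_{mj}|)$. By Taylor's formula, their means are $-\tfrac12w(z_{mj})\delta_{mj}^2$ and their variances are $w(z_{mj})\delta_{mj}^2$, up to factors $1+O(|\delta_{mj}|)$. The cross term in $\sum w\delta^2$ is at most $C\|\alpha\|\sum_j\|f_j\|\le C\sqrt{k/(nd)}\to0$. Hence
$$\sum_{m,j}w(z_{mj})\delta_{mj}^2=\nu_2+o_P(1),\qquad\nu_2=\tau^2(v_1+v_2)/s_\circ^2.$$
By Lyapunov's theorem, the conditional characteristic function of this part differs by $o_P(1)$ from that of $\mathcal N(-\nu_2/2,\nu_2)$.

Both $\nu_1$ and $\nu_2$ are $\mathcal K$-measurable, and $\nu_1+\nu_2\to\tau^2$ in probability. Conditioning first on $(\mathcal K,\vartheta)$ and then on $\mathcal K$ shows that $\log R_n$ converges in law to $\mathcal N(-\tau^2/2,\tau^2)$. Therefore

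$$\sup_A|\mathbb Q_0(A)-\mathbb Q_1(A)|=E_{\mathbb Q_0}(1-R_n)_+\to2\Phi(\tau/2)-1.\tag{S16}$$

**The bound.** Let $Z=(T_n-p_{ij_0})/(\psi_\circ s_\circ)$. The shift leaves $T_n$ unchanged. By (S15), it lowers $p_{ij_0}$ by $\tau\psi_\circ s_\circ(1+o_P(1))$. So the law of $Z$ under $\mathbb Q_1$ is that of $Z+\tau+o_P(1)$ under $\mathbb Q_0$. Since $y-\tau<-y$, we get $\mathbb Q_1(Z\le y)\le\mathbb Q_0(Z<-y)+o(1)$. By (S16),

$$\mathbb Q_0(|Z|\le y)\le\mathbb Q_0(Z\le y)-\mathbb Q_1(Z\le y)+o(1)\le2\Phi(\tau/2)-1+o(1).$$

Let $\tau\downarrow2y$. The resulting bound is continuous in $y$, so $\psi_\circ s_\circ$ may be replaced by $\psi(z_{it})s_n$. ∎

### S.6 Proof of Theorem 3

By (S6) and (S8),
$$\hat{\mathcal D}_{ij}=z_{ij}-\check z_{ij}+\check u_{ij}'\xi_i+\check\gamma_i'\eta_j+O_u(\varepsilon^2),$$
and likewise for asset $m$. The terms in $\eta_j$ contribute to $\hat U$ a linear form in $e$ with $\mathcal H$-measurable coefficients bounded by $C/(nd)$. By (F2), this form is $O_P((nd)^{-1/2})$. A second-order Taylor expansion of $\varphi$ and Proposition 2(i) now give

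$$\hat U=\sum_{j\in J}\varpi_j\varphi(z_{ij},z_{mj})+\check A_i'\xi_i+\check A_m'\xi_m+O_P(\varepsilon^2).$$

Here $\check A_i=\sum_j\varpi_j\partial_1\varphi(\check z_{ij},\check z_{mj})\check u_{ij}=A_i+o_P(1)$ by (S4) and (F3), and similarly for $\check A_m$.

By Itô's formula, $\Upsilon_s=\varphi(z_{is},z_{ms})$ is a continuous Itô process with locally bounded coefficients. Integrating by parts on each cell gives
$$\sum_j\varpi_j\Upsilon_{t_j}-U=\int_0^1\chi_n(s)\,d\Upsilon_s,$$
where $\chi_n$ is deterministic and $|\chi_n|\le3/n$. This integral is $O_P(1/n)$. Consequently,

$$\sqrt n(\hat U-U)=\sqrt n\,(A_i'\xi_i+A_m'\xi_m)+o_P(1)+O_P\big(L/\sqrt n+\sqrt{L/d}\big).$$

For fixed $L$, the right side is $O_P(1)$, which proves (i).

Under the conditions of (ii), the remainder vanishes and $n_1/n\to1$. Given $\mathcal H$, the vectors $\sqrt n\,\xi_i$ and $\sqrt n\,\xi_m$ are independent sums of independent centered terms of size $O_P(n^{-1/2})$. Their conditional covariances converge in probability to $\Omega_{u,i}^{-1}$ and $\Omega_{u,m}^{-1}$. Lyapunov's theorem gives convergence of the conditional characteristic functions. Since $\mathcal F^{(p)}\subset\mathcal H$, the convergence is stable. ∎
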